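\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GP}{\mathrm{GP}}

\title{Short proofs on eigenfunctions and maximal cliques\\ of generalised Paley graphs of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power and $m>1$ a divisor of $q+1$. Goryainov, Shalaginov and Yip proved, under mild conditions on $m$, that a vertex $u\notin\F_q$ of $\GP(q^2,m)$ and its neighbours in $\F_q$ form a nearly maximal clique. We derive this from one polynomial identity: these neighbours are the roots of a polynomial whose Hessian vanishes only at $u$ and $u^q$. The identity determines the maximal clique exactly and settles their two conjectures on maximality. We also give short proofs of their theorems on the weight-distribution bound and on the stability of canonical cliques.

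\medskip
\noindent\emph{Keywords:} generalised Paley graph; maximal clique; eigenfunction; affine plane; Hessian
\end{abstract}

\section{Introduction}

In this paper $q$ is a power of an odd prime $p$, and $m>1$ is a divisor of $q+1$. We write
\[
w=\frac{q+1}{m},\qquad \bar z=z^q\quad(z\in\F_{q^2}).
\]

The \emph{generalised Paley graph} $\GP(q^2,m)$ joins two elements of $\F_{q^2}$ when they differ by a non-zero $m$-th power. Blokhuis \cite{B84} and Sziklai \cite{S99} showed that its largest cliques are the images of $\F_q$ under affine automorphisms of the graph. These are called \emph{canonical cliques}. For $m=2$, smaller maximal cliques were found in \cite{BEHW96,GKSV18}, and eigenfunctions of minimum support were found in \cite{GKSV18}.

Goryainov, Shalaginov and Yip \cite{GSY23} carried this work over to all $m$. We recall their three main theorems, numbered as in the arXiv version. Let $Q=\langle\omega\rangle$ and $Q_0$ be the subgroups of $\F_{q^2}^*$ of orders $q+1$ and $w$, and put $Q_i=\omega^iQ_0$. For $u\in\F_{q^2}\setminus\F_q$, let $N(u)$ be the set of neighbours of $u$ in $\F_q$. The indicator function of a set $T$ is denoted by $\mathbf 1_T$.

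\begin{theorem}[{\cite[Corollary 4.2 and Theorem 4.3]{GSY23}}]\label{A}
Let $m\ge3$. Some two cosets $Q_i,Q_j$ are the parts of an induced complete bipartite subgraph of $\GP(q^2,m)$. For every such pair, $\mathbf 1_{Q_i}-\mathbf 1_{Q_j}$ is an eigenfunction for the least eigenvalue $-w$, and its support has the least possible size $2w$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.3]{GSY23}}]\label{B}
Let $w\ge3$ and $p\nmid(m-1)$. Let $H$ be the subgroup of $\F_q^*$ of order $d=\gcd(q-1,w-2)$. If $u\notin\F_q$ and $C$ is a maximal clique containing $N(u)\cup\{u\}$, then $C\subseteq N(u)\cup(a+(u-a)H)$ for some $a\in\F_q$. In particular, $C$ is covered by the lines $\F_q$ and $a+(u-a)\F_q$, and
\[
|C|\le w-1+d\le w+\sqrt{2(q+1)}-3.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1]{GSY23}}]\label{C}
Let $w\ge3$, and let $C$ be a maximal clique that is not of maximum size. Then $|C|\le(w-1)^2$. If also $w\ge4$ and $p\nmid(m-1)$, then $|C|\le1+w(w-3)$.
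\end{theorem}

Our chief concern is Theorem~\ref{B}, on which Theorem~\ref{C} rests. Its original proof attaches to each extra vertex of $C$ a translation or a homothety preserving $N(u)$. It then excludes translations, shows that all the homotheties have one centre, and counts orbits. The simplest earlier proof we know is that of Brouwer, Goryainov, Shalaginov and Yip \cite[Theorem 2.1 and Proposition 2.5]{BGSY25}. It follows the same plan, but identifies the centre as the centroid of $N(u)$.

Both arguments leave the exact size of $C$ open in general. Conjecture 4.9 of \cite{GSY23} predicts that it is $w$ for odd $w$ and $w+1$ for even $w$, and Conjecture 4.14 makes the same prediction for cliques built from cosets of $Q_0$. Martin and Yip \cite[Theorem 1.5]{MY24} used Weil's bound to prove the first conjecture for $m\ge3$ and $q>10m^4/(m-1)^2$.

We replace the whole analysis of translations, homotheties and orbits by one identity. The set $N(u)$ is the set of roots of $(X-u)^w-(X-\bar u)^w$, and the Hessian of this polynomial vanishes exactly at $u$ and $\bar u$. So no vertex other than $\bar u$ can extend $N(u)\cup\{u\}$. This gives our main result, Theorem~\ref{exact}, which implies Theorem~\ref{B} and both conjectures. Recovering two linear forms from the Hessian of a sum of their powers is classical invariant theory (see \cite{KR84}), but we know of no earlier use of it for these cliques. The argument is specific to $\GP(q^2,m)$, whereas that of \cite{BGSY25} covers all Desarguesian nets.

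The original proof of Theorem~\ref{A} determines the subgraph induced by the oval $Q$ and then checks the eigenfunction equation at four kinds of vertices. Once a bipartite subgraph and the least eigenvalue are known, a Rayleigh quotient can replace this check \cite[Lemma 2.7]{AW26}. We verify the equation directly, at all vertices at once, by a reflection.

Section~\ref{prelim} collects the standard facts that we need, with proofs. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{eigen}, \ref{main} and \ref{stable}, and no result from the literature is assumed. The remaining subsections contain extensions that these proofs do not use.

\section{Preliminaries}\label{prelim}

\subsection{Adjacency and lines}

An element $z\in\F_{q^2}^*$ is an $m$-th power exactly when $z^{(q-1)w}=1$. Thus
\begin{equation}\label{adj}
z\text{ is an $m$-th power}\iff z^w=\bar z^{\,w}\iff z/\bar z\in Q_0.
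\end{equation}
Since $mw\equiv1\pmod p$, we have $p\nmid w$, and $p\mid(m-1)$ if and only if $p\mid(w-1)$.

The sets $z+\delta\F_q$ with $\delta\ne0$ are the lines of an affine plane on $\F_{q^2}$. As in \cite{GSY23}, such a line is \emph{$m$-ary} if $\delta$ is an $m$-th power.

\begin{lemma}\label{lines}
The following hold in $\GP(q^2,m)$.
\begin{enumerate}
\item[\rm(1)] Each vertex is on exactly $w$ $m$-ary lines, and its neighbours are the other points of these lines.
\item[\rm(2)] A vertex off an $m$-ary line has exactly $w-1$ neighbours on it. In particular, $|N(u)|=w-1$.
\item[\rm(3)] Each $m$-ary line is a maximum clique, and an automorphism maps it to $\F_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group of $m$-th powers has order $w(q-1)$ and contains $\F_q^*$ by \eqref{adj}. So it is a union of $w$ cosets of $\F_q^*$.

(2) One of the $w$ lines through the vertex is parallel to the given line. The others meet it in distinct points.

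(3) As $w<q+1$, some parallel class consists of $q$ lines that are not $m$-ary. A clique meets each of them at most once, so it has at most $q$ vertices. The automorphism is $x\mapsto(x-z)/\delta$.
\end{proof}

\subsection{The weight-distribution bound}

A \emph{$\theta$-eigenfunction} is a non-zero real function $f$ on the vertices with $\mathsf Af=\theta f$, where $\mathsf A$ is the adjacency matrix. For our graphs, the weight-distribution bound of \cite{KMP16} takes the following form.

\begin{lemma}\label{wdb}
No eigenvalue of $\GP(q^2,m)$ is less than $-w$. The support of a $(-w)$-eigenfunction has size at least $2w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lines}(1), $f^{\mathsf T}(\mathsf A+wI)f=\sum_L\big(\sum_{x\in L}f(x)\big)^2$, where $L$ runs over the $m$-ary lines. This proves the first claim and shows that a $(-w)$-eigenfunction sums to zero on every $L$. If $f(z)\ne0$, each of the $w$ lines through $z$ therefore contains a point where $f$ has the opposite sign. Repeating this at one such point shows that each sign occurs at least $w$ times.
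\end{proof}

\section{Tightness of the weight-distribution bound}\label{eigen}

The construction below is a finite version of a classical example in tomography. The two alternating sets of vertices of a regular $2w$-gon have equal projections in $w$ directions \cite{R52}. Cancellation along lines is also used in \cite{GKSV18,GSY23}, where it comes from the secants of an oval.

\begin{proposition}\label{reflection}
Let $\gamma\in\F_{q^2}^*$ be such that the cosets $T_+=\gamma Q_0$ and $T_-=-\bar\gamma Q_0$ are different. Then $f=\mathbf 1_{T_+}-\mathbf 1_{T_-}$ is a $(-w)$-eigenfunction with support of size $2w$.
\end{proposition}

\begin{proof}
Let $L=z+\delta\F_q$ be an $m$-ary line, and consider the bijection $\rho(x)=-(\delta/\bar\delta)\bar x$. It maps $T_+$ onto $T_-$, because $\delta/\bar\delta\in Q_0$. It maps $L$ onto itself, because
\[
x-\rho(x)=\delta\,(x/\delta+\bar x/\bar\delta)\in\delta\F_q.
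\]
Hence $f$ sums to zero on $L$. Adding over the $w$ lines through $z$ gives $wf(z)+(\mathsf Af)(z)=0$.
\end{proof}

A suitable $\gamma$ exists for every $m\ge2$, since $-\bar\gamma/\gamma=-\gamma^{q-1}$ takes $q+1>w$ values. So the bound is always tight. It remains to recognise the particular functions in Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{A}]
For distinct $x,y\in Q$ we have $\bar x=1/x$ and $\bar y=1/y$, so
\begin{equation}\label{chord}
\frac{x-y}{\bar x-\bar y}=-xy.
\end{equation}
By \eqref{adj}, $x$ and $y$ are adjacent exactly when $y\in-\bar xQ_0$. The pairs in the theorem are therefore the pairs of different cosets $\gamma Q_0$, $-\bar\gamma Q_0$ with $\gamma\in Q$. These cosets differ when $-\gamma^2\notin Q_0$. This holds for $\gamma=1$ or $\gamma=\omega$, since $m\ge3$ gives $\omega^2\notin Q_0$. Now apply Proposition~\ref{reflection} and Lemma~\ref{wdb}.
\end{proof}

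\section{Maximal cliques in $\GP(q^2,m)$}

In this section $w\ge3$. Put $\varepsilon=0$ if $w$ is odd and $\varepsilon=1$ if $w$ is even.

\subsection{The clique determined by a point and a line}\label{main}

\begin{proposition}\label{hessian}
Suppose that $p\nmid(m-1)$. If $u,v\notin\F_q$ and $N(u)\subseteq N(v)$, then $v\in\{u,\bar u\}$.
\end{proposition}

\begin{proof}
The polynomial
\[
P_u=(X-u)^w-(X-\bar u)^w
\]
has leading term $w(\bar u-u)X^{w-1}\ne0$, and it vanishes on $N(u)$ by \eqref{adj}. Thus $P_u$ and $P_v$ have degree $w-1$ and share $w-1$ distinct roots. So $P_v=cP_u$ for a constant $c\ne0$.

Define the Hessian $h(P)=(w-1)(P')^2-wPP''$. With $A=X-u$ and $B=X-\bar u$, we have
\begin{align*}
h(P_u)&=w^2(w-1)\big[(A^{w-1}-B^{w-1})^2-(A^w-B^w)(A^{w-2}-B^{w-2})\big]\\
&=w^2(w-1)(u-\bar u)^2\,(AB)^{w-2}.
\end{align*}
As $p\nmid w(w-1)$ and $w\ge3$, the roots of $h(P_u)$ are exactly $u$ and $\bar u$. By the same formula, $v$ is a root of $h(P_v)=c^2h(P_u)$.
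\end{proof}

\begin{theorem}\label{exact}
Suppose that $p\nmid(m-1)$, and let $u\notin\F_q$. Exactly one maximal clique contains $N(u)\cup\{u\}$. It is $N(u)\cup\{u\}$ if $w$ is odd, and $N(u)\cup\{u,\bar u\}$ if $w$ is even.
\end{theorem}

\begin{proof}
A vertex extending the clique $N(u)\cup\{u\}$ lies outside $\F_q$, by the definition of $N(u)$. By Proposition~\ref{hessian} it can only be $\bar u$. By \eqref{adj}, $N(\bar u)=N(u)$, and $\bar u$ is adjacent to $u$ exactly when $(u-\bar u)^w=(\bar u-u)^w$, that is, when $w$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $a=(u+\bar u)/2$. If $w$ is even, then so is $d$. In that case $-1\in H$, and $\bar u=a-(u-a)$ lies in $a+(u-a)H$. Thus Theorem~\ref{exact} gives the inclusion for both parities, and hence $|C|\le w-1+d$. Finally, $d$ divides the positive integers $w-2$ and $(q-1)-m(w-2)=2m-2$. So $(d+2)^2\le2mw=2(q+1)$.
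\end{proof}

\begin{corollary}\label{richline}
Suppose that $p\nmid(m-1)$. A clique with $w-1$ vertices on a line and a vertex off that line has size at most $w+\varepsilon$.
\end{corollary}

\begin{proof}
The line contains an edge, so it is $m$-ary, and by Lemma~\ref{lines}(3) we may take it to be $\F_q$. By Lemma~\ref{lines}(2), the clique contains $N(u)\cup\{u\}$ for some $u\notin\F_q$. Apply Theorem~\ref{exact}.
\end{proof}

The cliques in \cite[Conjecture 4.9]{GSY23} have this shape and have size $w+\varepsilon$. They are therefore maximal, as conjectured.

\subsection{Cliques built from cosets of $Q_0$}

We transfer the result by an inversion, as was done for $m=2$ in \cite[Proposition 1.2]{BGSY25}. The underlying correspondence comes from \cite{GMS22} and \cite[Section 4.5]{GSY23}.

\begin{corollary}\label{oval}
Suppose that $p\nmid(m-1)$, and let $\gamma\ne0$ satisfy $\gamma Q_0=-\bar\gamma Q_0$. Put $K=\gamma Q_0$ if $w$ is odd, and $K=\gamma Q_0\cup\{0\}$ if $w$ is even. Then $K$ is a maximal clique.
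\end{corollary}

\begin{proof}
If $x,y\in Q_0$ are distinct and $z=\gamma x-\gamma y$, then \eqref{chord} gives $z/\bar z=(-\gamma/\bar\gamma)xy\in Q_0$. If $w$ is even and $z=\gamma x$, then $z/\bar z\in-Q_0=Q_0$. So $K$ is a clique of size $w+\varepsilon$.

Let $C\supseteq K$ be a clique. The set $C^*=\{0\}\cup\{1/(x-\gamma):x\in C\setminus\{\gamma\}\}$ is a clique of the same size, since the $m$-th powers form a group and $1/s-1/t=(t-s)/(st)$. It contains the $w-1$ points $z=1/(\gamma x-\gamma)$ with $x\in Q_0\setminus\{1\}$. These satisfy
\[
\gamma z+\bar\gamma\bar z=\frac1{x-1}+\frac{x}{1-x}=-1,
\]
so they lie on a line that misses $0$. Corollary~\ref{richline} gives $|C|\le w+\varepsilon$, whence $C=K$.
\end{proof}

Conjecture 4.14 of \cite{GSY23} consists of two cases of this corollary: $\bar\gamma=-\gamma$, and $\gamma=1$ with $w$ even.

\subsection{The condition on the characteristic}

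In \cite[Proposition 5.8]{GSY23}, character sums are used to relax the hypothesis $p\nmid(m-1)$. The polynomials $P_u$ give the exact condition.

\begin{proposition}\label{sharp}
The conclusion of Theorem~\ref{exact} holds for all $u\notin\F_q$ if and only if $w-1$ is not a power of $p$.
\end{proposition}

\begin{proof}
Write $w-1=rn$, where $r=p^k$, $k\ge0$ and $p\nmid n$.

Let $n\ge2$. It suffices to prove the conclusion of Proposition~\ref{hessian}. As before, $P_v=cP_u$. The linear operator $P\mapsto wP-(X-\bar v)P'$ sends $(X-z)^w$ to $w(\bar v-z)(X-z)^{rn}$. Applying it and taking $r$-th roots gives
\[
(X-v)^n=s(X-u)^n+t(X-\bar u)^n
\]
for some $s,t\in\F_{q^2}$, not both zero. Put $S=s(v-u)^{n-1}$ and $T=t(v-\bar u)^{n-1}$. The value and the derivative at $X=v$ give $(v-u)S+(v-\bar u)T=0$ and $S+T=0$. Since $u\ne\bar u$, we get $S=T=0$, so $v\in\{u,\bar u\}$.

Let $n=1$, so that $r\ge3$. We use the subfield obstruction of \cite[Example 5.9]{GSY23}. The order of $p$ modulo $w=r+1$ is $2k$, and $q\equiv r\pmod w$. So $q$ is an odd power of $r$. Hence $\F_{r^2}\subseteq\F_{q^2}$ and $\F_{r^2}\cap\F_q=\F_r$. Each $z\in\F_{r^2}$ has $z^w\in\F_r$, so $\F_{r^2}$ is a clique. For $u\in\F_{r^2}\setminus\F_r$, comparing sizes gives $N(u)=\F_r$. Thus $N(u)\cup\{u\}$ lies in a clique of size $r^2>w+1$.
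\end{proof}

\section{Stability of canonical cliques}

\subsection{The general bound}\label{stable}

We count along the lines through a vertex, as in \cite[Section 5.5]{GM15} and \cite{GSY23}. Neither orthogonal arrays nor the Blokhuis--Sziklai theorem is needed.

\begin{proof}[Proof of Theorem~\ref{C}]
No $m$-ary line contains $C$. Otherwise $C$ would equal that line and be a maximum clique. Let $k$ be the largest number of vertices of $C$ on an $m$-ary line. Lemma~\ref{lines}(2) gives $k\le w-1$. The $w$ lines through a vertex of $C$ cover $C$, so
\[
|C|\le1+w(k-1)\le(w-1)^2.
\]
Now let $w\ge4$ and $p\nmid(m-1)$. If $k\le w-2$, the first inequality gives $|C|\le1+w(w-3)$. If $k=w-1$, Corollary~\ref{richline} gives $|C|\le w+1\le1+w(w-3)$.
\end{proof}

\subsection{A sharper bound in large characteristic}

When $p>w$, criterion \eqref{adj} gives a linear bound. The interpolation weights below are those used by Hanson and Petridis \cite{HP21} for Paley graphs of prime order.

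\begin{proposition}\label{largep}
If $p>w$, then every clique of $\GP(q^2,m)$ with at least $w+2$ vertices lies on a line.
\end{proposition}

\begin{proof}
Let $S$ be a clique of size $w+1$, and put $\pi_S(y)=\prod_{z\in S\setminus\{y\}}(y-z)$ for $y\in S$. By \eqref{adj}, the matrix $M=((y-x)^w)_{x,y\in S}$ has entries in $\F_q$. The expansion
\[
(y-x)^w=\sum_{k=0}^w(-x)^{w-k}\binom wk y^k
\]
factors $M$ into two Vandermonde matrices and a diagonal matrix. The diagonal entries $\binom wk$ are non-zero since $p>w$, so $M$ is invertible.

Apply Lagrange interpolation on $S$ to $(Y-x)^w$ and compare the coefficients of $Y^w$. This gives
\[
\sum_{y\in S}\frac{(y-x)^w}{\pi_S(y)}=1\qquad(x\in S).
\]
So the numbers $1/\pi_S(y)$ solve a non-singular linear system over $\F_q$, and every $\pi_S(y)$ lies in $\F_q^*$.

Any three distinct vertices $x,y,z$ of the given clique lie in a clique $T$ of size $w+2$. Then
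\[
\frac{x-y}{x-z}=\frac{\pi_{T\setminus\{z\}}(x)}{\pi_{T\setminus\{y\}}(x)}\in\F_q,
\]
so $x,y,z$ are collinear.
\end{proof}

The hypothesis holds whenever $q=p$. In particular, the Paley graph of order $p^2$ has no maximal clique of size strictly between $\frac{p+3}{2}$ and $p$. This is the prime case of the conjecture going back to \cite{BEHW96}, in the form stated in \cite[Section 1]{GSY23}. The argument does not settle that conjecture for other prime powers $q$, where $M$ is singular.

\end{document}
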